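\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{defi}{Definition}

\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fR}{\mathfrak R}
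\newcommand{\Z}{\mathbb Z}

\title[Finitely $\mathcal F$-amenable actions and FDC]{Finitely $\mathcal F$-amenable actions and finite decomposition complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nicas and Rosenthal proved that a countable group with a finitely $\cF$-amenable action on a compact metrizable space has weak finite decomposition complexity if the groups in $\cF$ do. We show that finite decomposition complexity itself, and also its regular version, passes from $\cF$ to the group whenever the intersections of members of $\cF$ satisfy a coloring condition. The condition covers separable, commensurated and subnormal subgroups, as well as intersections of uniformly bounded asymptotic dimension. Neither the dimension of the action nor the ordinal complexity of the members of $\cF$ is restricted. The main step is a new permanence theorem for metric families.
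\end{abstract}

\maketitle

\section{Introduction}

Several proofs of the Farrell-Jones Conjecture rest on equivariant covers of bounded dimension. Bartels isolated the relevant property in the definition below. It applies to the boundary actions of hyperbolic groups \cite{BLR}, relatively hyperbolic groups \cite{Bartels} and mapping class groups \cite{BB}. A family of subgroups is always closed under conjugation and under passing to subgroups.

\begin{defi}[{\cite[Definition 0.1]{Bartels}}]
Let $\cF$ be a family of subgroups of $G$. An action of $G$ on a space $\Omega$ is \emph{$N$-$\cF$-amenable} if, for each finite set $S\subset G$, there is an open cover $\cW$ of $G\times\Omega$, invariant under the diagonal action, such that:
\begin{enumerate}
\item each $W\in\cW$ is preserved by some $H\in\cF$, and $gW\cap W=\emptyset$ for $g\notin H$;
\item no point lies in more than $N+1$ members of $\cW$; and
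\item each set $S\times\{\omega\}$ lies in a member of $\cW$.
\end{enumerate}
The action is \emph{finitely $\cF$-amenable} if this holds for some $N$.
\end{defi}

Nicas and Rosenthal \cite[Theorem 4.5]{NR} showed that such an action on a compact metrizable space makes a countable group $G$ weakly decomposable over the members of $\cF$. Subject to standard permanence properties, $G$ therefore inherits from $\cF$ every property that is stable under weak decomposition. Examples are exactness, coarse embeddability into Hilbert space and weak finite decomposition complexity.

The case left open is \emph{finite decomposition complexity} (FDC), the property that Guentner, Tessera and Yu used to prove the Bounded Borel Conjecture \cite{GTY1}. Its stability under weak decomposition is an open problem; see \cite{GTY2} and \cite[Remark 3.11]{NR}. The results of \cite{NR} give FDC when $N\leq1$, or when the members of $\cF$ have uniformly bounded asymptotic dimension. Ramras and Ramsey \cite{RR} treat finitely generated relatively hyperbolic groups by fibering over the coned-off Cayley graph, a case that had also been observed by Sisto.

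We obtain FDC for every $N$ and for members of arbitrary complexity, under a condition on how the members meet.

\begin{defi}
A subgroup $H$ of $K$ is \emph{colorable in $K$} if, for each finite set $B\subset K$, there is a map $c$ from $K/H$ to a finite set such that $c(gH)\neq c(gbH)$ for all $g\in K$ and $b\in B\setminus H$.
\end{defi}

Separable, commensurated and subnormal subgroups are colorable (Proposition~\ref{prop:colorable}). We call a collection of metric families \emph{admissible} if it has the permanence properties in Definition~\ref{def:admissible}. The collection $\fD$ of families with FDC is admissible. So is the collection $\fR\subset\fD$ of families with \emph{regular FDC}, introduced by Kasprowski, Nicas and Rosenthal \cite{KNR}.

\begin{thm}[Theorem~\ref{thm:main}]
Let $G$ be a countable group with a finitely $\cF$-amenable action on a non-empty compact space, let $\fC$ be admissible, and let $k\geq0$ be an integer. Suppose that every finitely generated member of $\cF$ lies in a subgroup $P\leq G$ such that:
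\begin{enumerate}
\item[(i)] $P$ belongs to $\fC$; and
\item[(ii)] for every finitely generated $F\in\cF$, either $P\cap F$ is colorable in $F$ or $\asdim(P\cap F)\leq k$.
\end{enumerate}
Then $G$ belongs to $\fC$.
\end{thm}

\begin{cor}[Corollary~\ref{cor:cases}]
Let $G$ be a countable group with a finitely $\cF$-amenable action on a non-empty compact space. Suppose that $F\cap F'$ is separable, commensurated or subnormal in $F'$ for all finitely generated $F,F'\in\cF$. If the members of $\cF$ have FDC, then so does $G$. The same holds for regular FDC.
\end{cor}

We do not know whether (ii) can be dropped; see Section~\ref{sec:question}.

The theorem comes from a partial solution of the stability problem. Call a weak decomposition \emph{colorable} if, for any prescribed distance, its pieces can be sorted into finitely many classes that are separated by that distance (Definition~\ref{def:colorable}). The number of classes may depend on the distance in any way.

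\begin{thm}[Theorem~\ref{thm:metric}]
Every admissible collection is stable under colorable decomposition. In particular, this is true of $\fD$ and of $\fR$.
\end{thm}

The difficulty is that the pieces of a weak decomposition are unbounded, so pieces belonging to different scales cross one another. We cut the pieces of each scale along walls coming from the larger scales, and place the walls differently on pieces of different colors. The walls are then so sparse that their union is again in $\fC$. What remains fits together into a map to a space of finite asymptotic dimension.

The shifted grids that supply the walls are a form of the Kolmogorov trick, as used in \cite{BDLM}. Giving different shifts to nearby pieces is an idea of Yamauchi \cite{Yamauchi}, who applied it to asymptotic property C. The union of the walls is a coarse analogue of the small set that Toru\'nczyk \cite{Torunczyk} removes from the domain of a finite-dimensional map.

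\section{Colorable Decomposition Over a Collection of Metric Families}

A \emph{metric family} is a set of metric spaces. It is \emph{bounded} if its members have uniformly bounded diameters, and $\fB$ denotes the collection of bounded families. We write $B(x,r)$ for the closed ball and put $d(x,\emptyset)=\infty$. Families of subsets are indexed, and multiplicities count indices. Such a family is \emph{$r$-disjoint} if points of distinct members are at distance greater than $r$. Countable groups carry proper left invariant metrics.

A metric family $\cX$ is \emph{$n$-decomposable} over a collection $\fC$ if, for each $r>0$, there is $\cY\in\fC$ such that every $X\in\cX$ is covered by $n+1$ families of subsets in $\cY$, each of them $r$-disjoint. Thus $\asdim(\cX)\leq n$ means $n$-decomposability over $\fB$. \emph{Weakly decomposable} means $n$-decomposable for some $n$. The smallest collection that contains $\fB$ and is stable under $1$-decomposition is $\fD$.

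Following \cite{KNR}, $\cX$ \emph{regularly decomposes} over $\fC$ if there is a coarse map from $\cX$ to a family of finite asymptotic dimension under which the inverse image of every bounded subfamily is in $\fC$. All the maps that we use for this purpose are $1$-Lipschitz. The smallest collection that contains $\fB$ and is stable under regular decomposition is $\fR$.

\begin{definition}\label{def:admissible}
A collection $\fC\supset\fB$ is \emph{admissible} if:
\begin{enumerate}
\item (Coarse Permanence) a family that coarsely embeds into a family in $\fC$ is in $\fC$;
\item (Finite Amalgamation Permanence) a union of finitely many families in $\fC$ is in $\fC$; and
\item a family that regularly decomposes over $\fC$ is in $\fC$.
\end{enumerate}
\end{definition}

Both $\fD$ and $\fR$ contain all families of finite asymptotic dimension and satisfy (1), (2) and Fibering Permanence; see \cite[3.1.3, 3.1.4 and Theorem 4.1]{GTY2} and \cite[Section 5]{KNR}. Property (3) is Fibering Permanence over a base of finite asymptotic dimension, so both collections are admissible.

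We will often use the following consequence of (1). If a family $\cY$ of subsets of the spaces in $\cX$ is in $\fC$, then for each $R$ so is the family of all subsets of $R$-neighborhoods of members of $\cY$.

\begin{definition}\label{def:colorable}
A metric family $\cX$ is \emph{colorably decomposable} over $\fC$ if there is an integer $n\geq1$ with the following property. For each $r>0$ there is a family $\cY\in\fC$ of subsets of the spaces in $\cX$ such that, for each $\rho>0$, there is an integer $M$ for which every $X\in\cX$ has a cover $\cU$ satisfying:
\begin{enumerate}
\item[(i)] the members of $\cU$ belong to $\cY$;
\item[(ii)] $\cU$ has multiplicity at most $n$;
\item[(iii)] every ball $B(x,r)$ lies in a member of $\cU$; and
\item[(iv)] $\cU$ can be colored with $M$ colors so that each color class is $\rho$-disjoint.
\end{enumerate}
\end{definition}

Without (iv), this is a standard reformulation of weak decomposability, namely Condition~(B) of \cite{NR}. Note that $\cU$ may depend on $\rho$, whereas $\cY$ may not.

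We next set up the grids. For a set $I$, let $E(I)$ be the space of finitely supported functions $I\to[0,\infty)$, with the metric given by the supremum norm $\|\cdot\|$. Let $E_m(I)$ consist of the functions with at most $m$ non-zero coordinates.

Fix a \emph{mesh} $\lambda>0$ and a number $M$ of colors. For $c\in\{1,\dots,M\}$, two points $z,z'\in E(I)$ lie in the same \emph{$c$-cell} if
\[
\Big\lfloor \frac{z_i}{\lambda}-\frac{c}{M+1}\Big\rfloor=\Big\lfloor \frac{z'_i}{\lambda}-\frac{c}{M+1}\Big\rfloor\quad\text{for all }i\in I.
\]
The $c$-cells partition $E(I)$ and have diameter at most $\lambda$. We say that $z$ is \emph{$\eta$-close to $c$} if some coordinate of $z$ is within $\eta$ of $\lambda\big(\Z+\frac{c}{M+1}\big)$.

\begin{lemma}\label{lem:grid}
\begin{enumerate}
\item[(a)] If $z$ is not $\eta$-close to $c$, then $B(z,\eta)$ lies in one $c$-cell.
\item[(b)] If $\eta<\lambda/(2M+2)$, then a point of $E_m(I)$ is $\eta$-close to at most $m$ colors.
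\item[(c)] For each $r>0$, the space $E_m(I)$ is covered by $m+1$ families, each $r$-disjoint, of sets of diameter at most $3(m+2)r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. In (b), the sets $\lambda\big(\Z+\frac{c}{M+1}\big)$ for $0\leq c\leq M$ are more than $2\eta$ apart, and the set with $c=0$ contains $0$. Hence a zero coordinate accounts for no color, and any other coordinate accounts for at most one.

For (c), take $M=m+1$ and $\lambda=3(m+2)r$. Remove from each $c$-cell the points that are $r$-close to $c$. For fixed $c$ the resulting sets are $r$-disjoint by (a). Together they cover $E_m(I)$ by (b).
\end{proof}

\section{Stability Under Colorable Decomposition}

\begin{theorem}\label{thm:metric}
Let $\fC$ be admissible. If $\cX$ is colorably decomposable over $\fC$, then $\cX$ is in $\fC$.
\end{theorem}

The proof takes up this section. Let $n$ be as in Definition~\ref{def:colorable}, and put $m=4n$.

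We first choose scales $r_1<r_2<\cdots$, beginning with $r_1=10$. Once $r_t$ has been chosen, let $\cY_t\in\fC$ be a family given by Definition~\ref{def:colorable} for $r=r_t$. Now let $v\geq2$, and suppose that $r_1,\dots,r_{v-1}$ are known. For $t<v$ and $X\in\cX$, choose a cover $\cU_{t,v}$ of $X$ as in that definition, with $r=r_t$ and $\rho=r_{v-1}$. Use disjoint sets of colors for different $t$. This gives a coloring
\[
c\colon\bigsqcup_{t<v}\cU_{t,v}\to\{1,\dots,M_v\}
\]
with $r_{v-1}$-disjoint color classes, where $M_v$ does not depend on $X$. Put $\eta_v=1/(5M_v+5)$ and choose $r_v$ so large that
\begin{equation}\label{eq:scales}
r_v\geq10\,r_{v-1}\qquad\text{and}\qquad\frac{10^v}{r_v}\,r_{v-1}\leq\eta_v.
\end{equation}
The numbers $10^t/r_t$ are then non-increasing and at most $1$.

Fix a non-empty $X\in\cX$. None of the constants below depends on $X$.

\begin{definition}
A \emph{stage} consists of subsets $A_1\subset A_2\subset\cdots$ of $X$ and families $\cV_1,\cV_2,\dots$ of subsets of $X$ such that:
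\begin{enumerate}
\item[(S1)] for each $x\in X$, we have $d(x,A_t)<2r_t$ for all large $t$; and
\item[(S2)] $\cV_t$ has multiplicity at most $2n$, and if $x\notin A_t$ then $B(x,r_t)$ lies in a member of $\cV_t$.
\end{enumerate}
The \emph{map} $\Phi$ of the stage has one coordinate, said to be of \emph{level} $t$, for each $V\in\cV_t$. It is
\[
\Phi_V(x)=10^t\max\left\{0,\ \min\Big\{1,\ \frac{d(x,X\setminus V)}{r_t},\ \frac{d(x,A_t)}{r_t}-1,\ 3-\frac{d(x,A_{t+1})}{r_{t+1}}\Big\}\right\}.
\]
\end{definition}

A coordinate of level $t$ is $(10^t/r_t)$-Lipschitz and takes values in $[0,10^t]$. Moreover,
\begin{equation}\label{eq:support}
\Phi_V(x)>0\quad\Longrightarrow\quad x\in V,\quad d(x,A_t)>r_t,\quad d(x,A_{t+1})<3r_{t+1}.
\end{equation}

\begin{lemma}\label{lem:stage}
Let $\Phi$ be the map of a stage, and let $I=\bigsqcup_t\cV_t$.
\begin{enumerate}
\item[(a)] $\Phi$ is a $1$-Lipschitz map from $X$ to $E_m(I)$.
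\item[(b)] If $\|\Phi(x)\|<10^t$, then $d(x,A_t)<2r_t$.
\item[(c)] If a coordinate of level $t$ is positive at $x$, then $\|\Phi(x)\|\leq10^{t+1}$. If also $t\geq2$, then $\|\Phi(x)\|\geq10^{t-1}$.
\item[(d)] If $v\geq2$, $\|\Phi(x)\|\geq2\cdot10^v$ and $d(x,y)\leq r_{v-1}$, then $\|\Phi(x)-\Phi(y)\|\leq\eta_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that coordinates of levels $t$ and $s\geq t+2$ are both positive at $x$. By \eqref{eq:support},
\[
3r_{t+1}>d(x,A_{t+1})\geq d(x,A_s)>r_s,
\]
contrary to \eqref{eq:scales}. So the coordinates that are positive at $x$ belong to at most two levels, and these are consecutive. This proves (a) and the first assertion of (c).

For (b), suppose that $d(x,A_t)\geq2r_t$. By (S1), there is a largest $s\geq t$ with $d(x,A_s)\geq2r_s$. By (S2), some $V\in\cV_s$ contains $B(x,r_s)$. Every term in the minimum defining $\Phi_V(x)$ is then at least $1$, so $\|\Phi(x)\|\geq10^s\geq10^t$.

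If a coordinate of level $t\geq2$ is positive at $x$, then $d(x,A_{t-1})\geq d(x,A_t)>r_t>2r_{t-1}$. Hence (b) gives the rest of (c).

In (d), every coordinate that is positive at $x$ has level at least $v$, by (c). By \eqref{eq:scales}, a coordinate of level at least $v$ changes by at most $\eta_v<1$ between $x$ and $y$. Thus $\|\Phi(y)\|>10^v$, and every coordinate that is positive at $y$ also has level at least $v$. The coordinates of lower level vanish at both points.
\end{proof}

The next lemma produces a new stage from an old one. For $v\geq2$, let $\Sigma_v$ denote the shell $\{z\mid 2\cdot10^v\leq\|z\|<2\cdot10^{v+1}\}$.

\begin{lemma}\label{lem:next}
Let $\Phi$ be the map of a stage. There is a stage $(A_t,\cV_t)_{t\geq1}$, with map $\Psi$, that has the following properties.
\begin{enumerate}
\item[(a)] Each member of $\cV_t$ lies in a member of $\cY_t$.
\item[(b)] $\|\Psi(x)\|\leq\|\Phi(x)\|/10$ for all $x$. If some coordinate of $\Psi$ is positive at both $x$ and $y$, then $\|\Phi(x)-\Phi(y)\|\leq1$ and $\|\Phi(x)\|>100$.
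\item[(c)] For $v>t$, the set $A_t\cap\Phi^{-1}(\Sigma_v)$ is covered by a family of subsets of members of $\cY_1\cup\dots\cup\cY_t$ such that any set of diameter at most $r_{v-1}$ meets at most $m$ of them.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $v\geq2$, consider the grids of mesh $1$ with $M_v$ colors on the target of $\Phi$. Let $\cV_t$ consist of the sets
\[
U\cap\Phi^{-1}(Q),
\]
indexed by the triples $(v,U,Q)$ in which $v>t$, $U\in\cU_{t,v}$, and $Q$ is a $c(U)$-cell that meets $\Sigma_v$. A point is within distance $1$ of at most two shells, so $\cV_t$ has multiplicity at most $2n$.

Let $A_t$ be the set of $x\in X$ such that, for some $s\leq t$, the ball $B(x,r_s)$ lies in no member of $\cV_s$. These sets increase, and (S2) holds. If $x$ lies in a member of $\cV_t$, then
\begin{equation}\label{eq:gap}
\|\Phi(x)\|\geq2\cdot10^{t+1}-1>10^{t+1}.
\end{equation}
Thus each $x$ belongs to $A_t$ for all large $t$, which gives (S1). Part (a) holds by construction. Part (b) follows from \eqref{eq:support}, \eqref{eq:gap} and the bound $\diam Q\leq1$.

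To prove (c), fix $v>t$. For $s\leq t$ and $U\in\cU_{s,v}$, put
\[
U^*=\{x\in U\mid\Phi(x)\in\Sigma_v\text{ and }\Phi(x)\text{ is }\eta_v\text{-close to }c(U)\}.
\]
Let $x\in A_t\cap\Phi^{-1}(\Sigma_v)$. Choose $s\leq t$ such that $B(x,r_s)$ lies in no member of $\cV_s$, and choose $U\in\cU_{s,v}$ containing this ball. By Lemma~\ref{lem:stage}(d), $\Phi$ maps the ball into $B(\Phi(x),\eta_v)$. If $\Phi(x)$ were not $\eta_v$-close to $c(U)$, then by Lemma~\ref{lem:grid}(a) the image would lie in the $c(U)$-cell $Q$ of $\Phi(x)$. The ball would then lie in $U\cap\Phi^{-1}(Q)\in\cV_s$, which is impossible. Hence $x\in U^*$.

Now let $S$ have diameter at most $r_{v-1}$ and meet one of the sets $U^*$, say at $x$. By Lemma~\ref{lem:stage}(d), $\Phi(x)$ is $2\eta_v$-close to $c(U)$ for every $U$ such that $U^*$ meets $S$. Since $2\eta_v<1/(2M_v+2)$, Lemma~\ref{lem:grid}(b) shows that at most $m$ colors occur. Each color class is $r_{v-1}$-disjoint, so each color occurs at most once.
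\end{proof}

Choose $x_0\in X$, and let $\Phi^0$ be the map of the stage with $A_t=\{x_0\}$ and $\cV_t=\{X\}$ for all $t$. Repeated use of Lemma~\ref{lem:next} gives stages with maps $\Phi^1,\Phi^2,\dots$. By part (b) of that lemma, only finitely many of these maps are non-zero at a given point. Therefore
\[
\Theta=(\Phi^0,\Phi^1,\Phi^2,\dots)
\]
is a $1$-Lipschitz map from $X$ to a space of the form $E(I)$.

\begin{lemma}\label{lem:base}
The spaces $\Theta(X)$, for $X\in\cX$, form a metric family of asymptotic dimension at most $2m+1$.
\end{lemma}

\begin{proof}
We first observe that each stage nearly determines all the earlier ones:
\begin{itemize}
\item[($*$)] if a coordinate of $\Phi^a$ is positive at both $x$ and $y$, then $\|\Phi^b(x)-\Phi^b(y)\|\leq1$ for all $b<a$.
\end{itemize}
Indeed, if $a\geq1$, Lemma~\ref{lem:next}(b) gives the inequality for $b=a-1$. It also gives $\|\Phi^{a-1}(x)\|>100$, so some coordinate of $\Phi^{a-1}$ is positive at both points. Now use induction.

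Let $r\geq1$ and put $\lambda=3(m+2)r$. Partition $X$ into the set $X_{-1}=\{x\mid\|\Phi^0(x)\|\leq\lambda\}$ and the sets
\[
X_a=\{x\mid\|\Phi^a(x)\|>\lambda\geq\|\Phi^{a+1}(x)\|\},\qquad a\geq0.
\]
If $x\in X_a$ and $y\in X_b$ with $b\geq a+2$, then $\|\Phi^{a+1}(x)\|\leq\lambda$ and $\|\Phi^{a+1}(y)\|>10\lambda$. Hence the sets $\Theta(X_a)$ with $a$ of a given parity are $r$-disjoint. The set $\Theta(X_{-1})$ has diameter at most $\lambda$.

For $a\geq0$, pull back the $m+1$ families of Lemma~\ref{lem:grid}(c) along the restriction of $\Phi^a$ to $X_a$. Their images under $\Theta$ are $m+1$ families, each $r$-disjoint, which cover $\Theta(X_a)$. Let $x$ and $y$ lie in one of the pulled back sets. Then $\|\Phi^a(x)-\Phi^a(y)\|\leq\lambda<\|\Phi^a(x)\|$, so a coordinate of $\Phi^a$ is positive at both points, and ($*$) controls the earlier stages. The later stages have norm at most $\lambda$ at both points. Thus $\|\Theta(x)-\Theta(y)\|\leq\lambda$.

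Separating the two parities of $a$, we obtain $2m+2$ families of the required kind.
\end{proof}

\begin{lemma}\label{lem:fibers}
For $R>0$, let $\cE_R$ be the family of all non-empty subsets $Z$ of spaces in $\cX$ with $\diam\Theta(Z)\leq R$. Then $\cE_R$ regularly decomposes over $\fC$.
\end{lemma}

\begin{proof}
Let $\cZ_\ell$ be the family of subsets that either lie in a member of $\cY_1\cup\dots\cup\cY_\ell$ or have diameter at most $6r_{\ell+1}$. It is in $\fC$. By \eqref{eq:support} and Lemma~\ref{lem:next}(a), any set on which a coordinate of level $\ell$ of some $\Phi^a$ is positive belongs to $\cZ_\ell$.

Fix $t\geq1$ with $10^t>2R$, and then fix $\ell_0>t+2$ with $10^{\ell_0-2}\geq R+2r_t$. To each $Z\in\cE_R$ we attach an integer $\ell$ with $Z\in\cZ_\ell$ and a $1$-Lipschitz map $g_Z$ from $Z$ to a space $E_{3m}(J)$.

Choose $x\in Z$. If $\|\Phi^0(x)\|\leq R$, then $\|\Phi^0\|<10^t$ on $Z$. By Lemma~\ref{lem:stage}(b), $Z\subset B(x_0,2r_t)$, and we take $\ell=t$. Otherwise, let $a$ be maximal with $\|\Phi^a(x)\|>R$. Choose a coordinate of $\Phi^a$ that exceeds $R$ at $x$, and let $\ell$ be its level. This coordinate is positive on $Z$, so $Z\in\cZ_\ell$. Whenever $\ell<\ell_0$, we let $g_Z$ be constant.

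Suppose that $\ell\geq\ell_0$, and let $A_t$ refer to the stage with map $\Phi^{a+1}$. We have $\|\Phi^{a+1}\|\leq2R<10^t$ on $Z$. By Lemma~\ref{lem:stage}(b), every point of $Z$ is at distance less than $2r_t$ from the set
\[
A'=\{y\in A_t\mid d(y,Z)<2r_t\}.
\]
By Lemma~\ref{lem:stage}(c), $10^{\ell-1}\leq\|\Phi^a(x)\|\leq10^{\ell+1}$. On $A'$, the norm of $\Phi^a$ differs from this value by at most $R+2r_t\leq10^{\ell-2}$. Hence
\[
\Phi^a(A')\subset\Sigma_{\ell-2}\cup\Sigma_{\ell-1}\cup\Sigma_\ell.
\]
Apply Lemma~\ref{lem:next}(c) to these three shells. It covers $A'$ by sets $Y_j\in\cZ_t$, $j\in J$, such that any set of diameter at most $r_{\ell-3}$ meets at most $3m$ of them. The formula
\[
g_Z(y)_j=\max\big\{0,\ \tfrac12r_{\ell-3}-d(y,Y_j)\big\}
\]
therefore defines a $1$-Lipschitz map $g_Z\colon Z\to E_{3m}(J)$.

By Lemma~\ref{lem:grid}(c), the targets of the maps $g_Z$ have asymptotic dimension at most $3m$ as a family. It remains to examine inverse images. Fix $R'>0$, and choose $\ell_1\geq\ell_0$ with $\frac12r_{\ell_1-3}\geq2r_t+R'$. Let $Z'\subset Z$ be non-empty, with $\diam g_Z(Z')\leq R'$.

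If $\ell\leq\ell_1$, then $Z'\in\cZ_{\ell_1}$. If $\ell>\ell_1$, choose $y\in Z'$ and $j\in J$ with $d(y,Y_j)<2r_t$. For every $z\in Z'$,
\[
g_Z(z)_j>\tfrac12r_{\ell-3}-2r_t-R'\geq0,
\]
and so $d(z,Y_j)<2r_t+R'$. Thus $Z'$ either belongs to $\cZ_{\ell_1}$ or lies in the $(2r_t+R')$-neighborhood of a member of $\cZ_t$. By Coarse Permanence and Finite Amalgamation Permanence, the family of all such $Z'$ is in $\fC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
By Lemma~\ref{lem:fibers} and admissibility, $\cE_R\in\fC$ for every $R$. Together with Lemma~\ref{lem:base}, this says that the maps $\Theta$ form a regular decomposition of $\cX$ over $\fC$. Hence $\cX\in\fC$.
\end{proof}

\section{Finitely $\cF$-amenable actions}

A subgroup $H$ of a countable group $K$ is \emph{separable} if it is an intersection of subgroups of finite index. It is \emph{commensurated} if every double coset $HbH$ is a finite union of left cosets of $H$.

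\begin{proposition}\label{prop:colorable}
Let $K$ be a countable group.
\begin{enumerate}
\item[(a)] A commensurated subgroup is colorable in $K$.
\item[(b)] Any intersection of colorable subgroups is colorable in $K$.
\item[(c)] If $H$ is colorable in $L$ and $L$ is colorable in $K$, then $H$ is colorable in $K$.
\item[(d)] If $H$ is colorable in $K$ and $L\leq K$, then $H\cap L$ is colorable in $L$.
\end{enumerate}
In particular, separable subgroups and subnormal subgroups are colorable.
\end{proposition}

\begin{proof}
Fix a finite set $B$. In (a), the graph on $K/H$ that joins $gH$ to $gbH$, for $b\in B\setminus H$, has bounded degree and no loops. It can be colored greedily.

In (b), let $H$ be the intersection. For each $b\in B\setminus H$, choose one of the given subgroups $H_b$ with $b\notin H_b$, and a coloring $c_b$ of $K/H_b$ for the set $\{b\}$. Color $gH$ by the tuple $(c_b(gH_b))_b$.

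In (c), take colorings $c_1$ of $K/L$ for $B$ and $c_2$ of $L/H$ for $B\cap L$. Choose representatives $s$ of the left cosets of $L$, and color $slH$, for $l\in L$, by $(c_1(sL),c_2(lH))$.

In (d), restrict a coloring along the injection $L/(H\cap L)\to K/H$. Finally, normal subgroups and subgroups of finite index are commensurated, so the last assertion follows from (a), (b) and (c).
\end{proof}

We need a version of the decomposition in \cite{NR} that keeps track of cosets.

\begin{lemma}\label{lem:cover}
Let $G$ be a countable group with an $N$-$\cF$-amenable action on a non-empty compact space $\Omega$, and let $r>0$. There are finitely generated groups $F_1,\dots,F_s\in\cF$, a finite set $T\subset G$, and a cover of $G$ by sets
\[
V(i,hF_i)\subset hF_iT,\qquad1\leq i\leq s,\quad hF_i\in G/F_i,
\]
which has multiplicity at most $N+1$ and has a member containing any given ball of radius $r$.
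\end{lemma}

\begin{proof}
Let $\cW$ be a cover of $G\times\Omega$ associated with $S=B(e,r)$. The sets $\{\omega\mid S\times\{\omega\}\subset W\}$, for $W\in\cW$, form an open cover of $\Omega$. By compactness, there are non-empty $W_1,\dots,W_s\in\cW$ in distinct orbits, and a finite set $T_0\subset G$, such that every $S\times\{\omega\}$ lies in $\tau^{-1}W_i$ for some $i$ and some $\tau\in T_0$.

Let $H_i\in\cF$ be the stabilizer of $W_i$. Put $T=T_0S$, and let $F_i$ be the subgroup generated by $H_i\cap TT^{-1}$. Fix $\omega_0\in\Omega$ and define
\[
V(i,hF_i)=\{g\in hF_iT\mid(g,\omega_0)\in hW_i\}.
\]
Given $g\in G$, choose $i$ and $\tau\in T_0$ with $S\times\{g^{-1}\omega_0\}\subset\tau^{-1}W_i$. Then $B(g,r)=gS$ lies in $V(i,g\tau^{-1}F_i)$.

Suppose that $V(i,hF_i)$ meets $V(i,h'F_i)$ and that $hW_i=h'W_i$. Then $h^{-1}h'$ lies in $H_i\cap F_iTT^{-1}F_i=F_i$. So distinct members containing a point $g$ give distinct members of $\cW$ containing $(g,\omega_0)$. This proves the bound on the multiplicity.
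\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a countable group with a finitely $\cF$-amenable action on a non-empty compact space, let $\fC$ be admissible, and let $k\geq0$ be an integer. Suppose that every finitely generated member of $\cF$ lies in a subgroup $P\leq G$ such that:
\begin{enumerate}
\item[(i)] $P$ belongs to $\fC$; and
\item[(ii)] for every finitely generated $F\in\cF$, either $P\cap F$ is colorable in $F$ or $\asdim(P\cap F)\leq k$.
\end{enumerate}
Then $G$ belongs to $\fC$.
\end{theorem}

\begin{proof}
Let the action be $N$-$\cF$-amenable. By Theorem~\ref{thm:metric}, it suffices to verify Definition~\ref{def:colorable} with $n=(N+1)(N+2)(k+1)$. Note that condition (ii) passes to the conjugates of $P$, because $\cF$ is closed under conjugation.

Let $r>0$. Apply Lemma~\ref{lem:cover}, and choose subgroups $P_i\supset F_i$ satisfying (i) and (ii). For each coset $hP_i$, let $U(i,hP_i)\subset hP_iT$ be the union of the sets $V(i,h'F_i)$ with $h'\in hP_i$. These sets cover $G$ with multiplicity at most $N+1$, and every $r$-ball lies in one of them. Let $\cY$ consist of all subsets of the sets $hP_iT$. Each $hP_iT$ is isometric to $P_iT$, which is coarsely equivalent to $P_i$. Hence $\cY\in\fC$.

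Now let $\rho>0$. We refine this cover so that it can be colored.

\emph{A second cover.} Put $\lambda=3(N+3)(\rho+2r)$ and $L=\lambda+2r+1$. Apply Lemma~\ref{lem:cover} with $L$ in place of $r$, obtaining groups $F'_j$, a finite set $T'$ and a cover $\cV'$. The map
\[
\varphi\colon G\to E_{N+1}(\cV'),\qquad\varphi(g)_V=\min\{L,d(g,G\setminus V)\},
\]
is $1$-Lipschitz, and $\|\varphi(g)\|=L$ for every $g$. Pull back the families of Lemma~\ref{lem:grid}(c) for the distance $\rho+2r$, and replace each set by its closed $r$-neighborhood. This gives a cover $\cD$ of $G$ that is a union of $N+2$ families, each $\rho$-disjoint. Every $r$-ball lies in a member of $\cD$.

For $D\in\cD$ we have $\diam\varphi(D)\leq\lambda+2r<L$. So some coordinate of $\varphi$ is positive on $D$, and $D\subset h_DF'_jT'$ for some $h_D\in G$ and some $j$. Fix these choices.

\emph{The intersections.} Consider a non-empty set $U(i,hP_i)\cap D$. Then $hP_i=h_Df\tau P_i$ for some $f\in F'_j$ and $\tau\in T'T^{-1}$. Fix such $f$ and $\tau$, and call $(i,j,\tau)$ the \emph{type} of the intersection. There are finitely many types. For a given type, put
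\[
H=F'_j\cap\tau P_i\tau^{-1}.
\]
There is a finite set $K\subset G$, depending only on the type, such that
\[
\tau P_iT\cap F'_jT'\subset HK.
\]
To see this, fix $u\in T$ and $u'\in T'$. If $g_1,g_2\in\tau P_iu\cap F'_ju'$, then $g_2g_1^{-1}\in H$. So it suffices to put one point of each non-empty set $\tau P_iu\cap F'_ju'$ into $K$. It follows that
\begin{equation}\label{eq:piece}
U(i,hP_i)\cap D\subset h_DfHK.
\end{equation}
For fixed $D$ and a fixed type, the coset $fH$ determines $hP_i$. By (ii), each type falls under one of the next two cases, and we assign it to one of them.

\emph{Case 1: $H$ is colorable in $F'_j$.} Choose a coloring $c$ of $F'_j/H$ for the finite set $B=F'_j\cap K\,B(e,\rho)\,K^{-1}$. Color $U(i,hP_i)\cap D$ by its type, by the index of the $\rho$-disjoint family containing $D$, and by $c(fH)$.

Suppose that two distinct intersections of the same color contain points at distance at most $\rho$. They must come from the same $D$. Let $fH\neq f'H$ be their cosets. By \eqref{eq:piece}, there are $g\in fH$, $g'\in f'H$ and $b\in K\,B(e,\rho)\,K^{-1}$ with $g'=gb$. Then $b\in B\setminus H$, so $c(fH)\neq c(f'H)$. This is a contradiction.

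\emph{Case 2: $\asdim H\leq k$.} The space $HK$ has a uniformly bounded cover of multiplicity at most $k+1$ in which every subset of diameter at most $2r$ lies in a member. Fix one such cover for the type. Translate it by $h_Df$, and replace $U(i,hP_i)\cap D$ by its non-empty intersections with the members of the translate.

The sets produced in this way, over all types in Case 2, are uniformly bounded and have multiplicity at most $n$. Since balls in $G$ are finite, each of them comes within distance $\rho$ of boundedly many others. They can therefore be colored greedily with finitely many new colors, so that each color class is $\rho$-disjoint.

The sets from the two cases belong to $\cY$ and cover $G$ with multiplicity at most $n$. Every $r$-ball lies in some $U(i,hP_i)\cap D$, and hence in one of these sets. They have been colored as Definition~\ref{def:colorable}(iv) requires.
\end{proof}

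\begin{corollary}\label{cor:cases}
Let $\fC$ be $\fD$ or $\fR$. Let $G$ be a countable group with a finitely $\cF$-amenable action on a non-empty compact space, and suppose that the finitely generated members of $\cF$ belong to $\fC$. Then $G$ belongs to $\fC$ in each of the following cases.
\begin{enumerate}
\item[(a)] For all finitely generated $F,F'\in\cF$, the group $F\cap F'$ is separable, commensurated or subnormal in $F'$.
\item[(b)] Every finitely generated member of $\cF$ is separable, commensurated or subnormal in $G$.
\item[(c)] There is a set $\cP$ of subgroups belonging to $\fC$ such that every finitely generated member of $\cF$ lies in a member of $\cP$, and the intersections of distinct members of $\cP$ have uniformly bounded asymptotic dimension.
\item[(d)] The finitely generated members of $\cF$ are virtually polycyclic, with no bound on the Hirsch length.
\item[(e)] $G$ is residually finite and the finitely generated members of $\cF$ are virtually solvable.
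\end{enumerate}
\end{corollary}

\begin{proof}
In (a) and (b), apply Theorem~\ref{thm:main} with $P$ equal to the given member of $\cF$, and use Proposition~\ref{prop:colorable}. In (c), take $P\in\cP$. A finitely generated $F\in\cF$ either lies in $P$, in which case $P\cap F=F$, or lies in another member of $\cP$, in which case $\asdim(P\cap F)$ is uniformly bounded. Part (d) follows from (a), since every subgroup of a virtually polycyclic group is separable \cite{Malcev}.

In (e), let $P$ be the closure of the given member of $\cF$ in the profinite topology of $G$. It is separable, so it satisfies (ii) by Proposition~\ref{prop:colorable}. The topology is Hausdorff, so $P$ is virtually solvable. Countable elementary amenable groups have regular FDC \cite[Theorem 5.21]{KNR}, and hence $P$ belongs to $\fC$.
\end{proof}

\section{The remaining case}\label{sec:question}

Not every subgroup is colorable. If $K$ acts doubly transitively on an infinite set, $H$ is a point stabilizer and $b\notin H$, then any two distinct cosets can be written as $gH$ and $gbH$. Our results therefore stop short of the unconditional statement.

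\begin{question}
Let $G$ be a countable group with a finitely $\cF$-amenable action on a non-empty compact space. If every member of $\cF$ has FDC, must $G$ have FDC?
\end{question}

The $\rho$-disjointness of the color classes enters the proof of Theorem~\ref{thm:metric} only in Lemma~\ref{lem:next}(c), where it keeps the walls of nearby pieces apart. Achieving this without a coloring would answer the question, and would show that weak FDC, FDC and regular FDC coincide.

\end{document}
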